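\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\pB}{p_{\mathrm{Bell}}}

\title{The Elegant Joint Measurement Remains Non-Classical\\
in the Triangle Network Arbitrarily Close to the Bell Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Elegant Joint Measurement (EJM) is the endpoint $\theta=0$ of a family of two-qubit measurements whose other endpoint, $\theta=\pi/2$, is a Bell state measurement.
On three singlets in the triangle network, the Bell state measurement gives a classical distribution.
Gitton and Renner showed by computer that the EJM does not, and asked for a pen-and-paper proof and for proofs that tolerate noise.
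In this article, we prove a network Bell inequality that holds for every classical four-outcome distribution, with no symmetry assumption.
The EJM family violates it for all $\theta<\pi/2$ close enough to $\pi/2$.
To our knowledge, this is the first computer-free proof of non-classicality for a member of the family in the triangle network.
The violation survives arbitrary noise of order $\cos^2\theta$, and a classical model shows that this order is optimal.
We also extend the computer-assisted result to an explicit interval of small angles, and construct a fully symmetric classical distribution whose three outcomes agree with probability $11/36$, above the previous exact value $1/4$.
Our intervals are narrow, and we do not obtain a computer-free proof, or a better critical visibility, at $\theta=0$ itself.
\end{abstract}

\section{Introduction}

\paragraph{Causal networks.}
In the triangle network, each pair of three parties shares a source, and the three sources are independent.
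Quantum sources can produce outcome distributions that classical sources cannot, even though the parties have no measurement settings \cite{fritz,rgb4}.
This is hard to prove for a given distribution, because the classical set is not convex \cite{review}.
The inflation technique \cite{inflation} applies to any distribution, but its certificates are usually too large to be read.

\paragraph{Token counting.}
Many known analytical proofs start from an exact constraint on the outcomes, such as a conserved number of tokens \cite{rgb4,renoubeigi} or a fixed parity \cite{minimal}.
The constraint forces any classical model to have a rigid form.
Boreiri, Ulu, Brunner and Sekatski \cite{robust} proved an approximate version of parity rigidity, and used it to show that certain distributions with an exact parity stay non-classical under noise.
Their method is the closest to ours, and our Lemma~\ref{lem:tokens} is a four-outcome variant of their Result~1.
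In our setting no parity is exact, and the non-classical effect is of the same order as the probability that a parity fails.
The failures therefore cannot be discarded as an error term.

\paragraph{The EJM distributions.}
Gisin \cite{gisin} introduced the EJM and conjectured that measuring three singlets with it gives a non-classical distribution.
Numerical evidence \cite{landscape} and an analytical treatment of a more strongly correlated distribution \cite{finner} came before the proof by Gitton and Renner \cite{gr}, which rests on an inflation problem with about $2.4\cdot10^8$ variables.
Their certificate does not translate into a Bell inequality.

Tavakoli, Gisin and Branciard \cite{tgb} embedded the EJM in a family with a parameter $\theta\in[0,\pi/2]$, and studied it in the bilocal network.
We write $p_\theta$ for the distribution that this family produces in the triangle network.
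Such distributions have been explored numerically \cite{kundu,toolbox}.
Since the classical set is closed \cite{rosset}, the result of \cite{gr} extends to some unspecified neighbourhood of $\theta=0$.
We know of no proof for any other angle.

\paragraph{Overview of the results.}
Section~\ref{sec:modelling} fixes the notation.
In Section~\ref{sec:tokens}, we describe the classical models whose output is close to the Bell-basis distribution $p_{\pi/2}$.
Section~\ref{sec:inequality} contains our main result, the network Bell inequality of Theorem~\ref{thm:bell}.
Section~\ref{sec:processing} collects operations that preserve classicality.

In Section~\ref{sec:applications}, we apply these tools.
We show without a computer that $p_\theta$ is non-classical for $0<\cos\theta\le10^{-5}$.
We also show that the critical fraction of white noise, $1-v^*(\theta)$, satisfies
\begin{equation}
\Big(\frac1{12}-o(1)\Big)\cos^2\theta\;\le\;1-v^*(\theta)\;\le\;\frac34\cos^2\theta
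\qquad(\theta\to\pi/2).
\end{equation}
Using the result of \cite{gr}, we then show that $p_\theta$ is non-classical for $\sin\theta\le1/35$.
Finally, we answer a question of B\"aumer et al.\ \cite{landscape} on fully symmetric classical distributions.

\section{Causal modelling}
\label{sec:modelling}

\subsection{Outcomes and distributions}

All indices $i,j,k,l,x$ lie in $\Z_3$.
We label the four outcomes of a party by the elements of
\begin{equation}
V=\{a\in\{\pm1\}^{\Z_3} : a_0a_1a_2=1\},
\end{equation}
which is a group under the componentwise product.
The outcomes of Alice, Bob and Charlie are random variables $A,B,C\in V$.
Their distribution is determined by the one-, two- and three-party correlators of the signs $A_i,B_j,C_k$.

We write $[t,T_+,T_-]$ for the distribution
\begin{equation}
\label{eq:family}
p(a,b,c)=\frac1{64}\Big(1+t\sum_i(a_ib_i+b_ic_i+c_ia_i)
+T_+\sum_i a_ib_{i+1}c_{i+2}+T_-\sum_i a_ib_{i+2}c_{i+1}\Big).
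\end{equation}
The parameters $t$, $T_+$, $T_-$ are the values of the corresponding correlators, and all other correlators vanish.
These distributions are invariant under cyclic permutations of the parties.

\subsection{The Elegant Joint Measurement}

Let $(\sigma_0,\sigma_1,\sigma_2)=(\sigma_z,\sigma_y,\sigma_x)$, and put $s=\sin\theta$ and $r_\pm=(1\pm s)/2$.
The measurement of \cite{tgb} with parameter $\theta$ is the joint measurement of the three commuting $\pm1$-valued observables
\begin{equation}
\label{eq:observables}
O_i=\frac{\cos\theta}{2}\,(\sigma_i\otimes\id-\id\otimes\sigma_i)
-r_+\,\sigma_{i+1}\otimes\sigma_{i+2}-r_-\,\sigma_{i+2}\otimes\sigma_{i+1},
\end{equation}
whose product is the identity.
Each of the sources $\alpha,\beta,\gamma$ emits a singlet.
Alice, Bob and Charlie measure their qubits from $(\beta,\gamma)$, $(\gamma,\alpha)$ and $(\alpha,\beta)$, respectively.
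We show in Appendix~\ref{app:correlators} that the result is
\begin{equation}
\label{eq:ptheta}
p_\theta=\Big[\,t,\ \frac{1+s^3}{2},\ \frac{1-s^3}{2}\,\Big],
\qquad t=\frac{\cos^2\theta}{4}.
\end{equation}
At $\theta=0$, this is the distribution studied in \cite{gr}, with probabilities $25/256$, $5/256$ and $1/256$.

At $\theta=\pi/2$, we get $\pB=[0,1,0]$.
It is uniform on the sixteen outcomes that pass the three \emph{parity checks}
\begin{equation}
\label{eq:checks}
A_lB_{l+1}C_{l+2}=1,\qquad l\in\Z_3.
\end{equation}
Under $\pB$, the outcomes of any two parties are independent and uniform.
We denote the total variation distance from a distribution $p$ to $\pB$ by
\begin{equation}
\delta(p)=\frac12\sum_{a,b,c}\big|p(a,b,c)-\pB(a,b,c)\big|.
\end{equation}

\subsection{Classical causal models}

A classical causal model consists of independent random variables $\alpha,\beta,\gamma$ and response functions $A(\beta,\gamma)$, $B(\gamma,\alpha)$, $C(\alpha,\beta)$ with values in $V$.
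Private randomness can be absorbed into the sources, so deterministic response functions suffice.
A distribution is \emph{classical} if it arises from such a model.

\section{Tokens}
\label{sec:tokens}

\subsection{Token functions}

Three functions $f(\beta),g(\gamma),h(\alpha)$ with values in $V$, called \emph{tokens}, define the model
\begin{equation}
\label{eq:ideal}
\hat A_l=f_lg_l,\qquad \hat B_{l+1}=g_lh_l,\qquad \hat C_{l+2}=h_lf_l .
\end{equation}
This model always passes the parity checks.
With uniform tokens it produces $\pB$, which is therefore classical.
Conversely, every model for a distribution near $\pB$ is close to a token model.
The proof fixes reference values of the sources, as in \cite{robust}.

\begin{lemma}
\label{lem:tokens}
Consider a classical model for $p$, and let $\delta=\delta(p)$.
There are tokens such that $(A,B,C)=(\hat A,\hat B,\hat C)$ with probability at least $1-4\delta$.
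\end{lemma}
\begin{proof}
Given reference values $\alpha_0,\beta_0$, set
\[
f_l(\beta)=C_{l+2}(\alpha_0,\beta),\qquad
g_l(\gamma)=B_{l+1}(\gamma,\alpha_0),\qquad
h_l(\alpha)=C_{l+2}(\alpha,\beta_0)\,C_{l+2}(\alpha_0,\beta_0).
\]
Suppose that the checks are passed at the four points $(\alpha_0,\beta,\gamma)$, $(\alpha_0,\beta_0,\gamma)$, $(\alpha,\beta_0,\gamma)$ and $(\alpha,\beta,\gamma)$.
The first point gives $A_l(\beta,\gamma)=f_lg_l$.
The second gives $A_l(\beta_0,\gamma)=g_lC_{l+2}(\alpha_0,\beta_0)$, so the third gives $B_{l+1}(\gamma,\alpha)=g_lh_l$.
The fourth then gives $C_{l+2}(\alpha,\beta)=h_lf_l$.

If $\alpha_0,\beta_0$ are drawn from independent copies of the sources, each point fails the checks with probability at most $\delta$.
Hence, for some fixed $\alpha_0,\beta_0$, the probability that any of the four points fails is at most $4\delta$.
\end{proof}

\subsection{Token biases}

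The \emph{biases} are the nine means $\bar f_l=\E f_l$, $\bar g_l=\E g_l$ and $\bar h_l=\E h_l$.
They need not be small when $\delta$ is small.
For instance, $\pB$ is also obtained with a constant token $f$.
Only certain products of biases are constrained.

We sort the biases in three ways: by source, into the \emph{groups} $\{\bar f_l,\bar g_l,\bar h_l\}$, and into the \emph{classes} $\{\bar f_i,\bar g_{i+1},\bar h_{i+2}\}$.
Each class meets each group exactly once.
The product over class $i$ is
\begin{equation}
w_i=\bar f_i\,\bar g_{i+1}\,\bar h_{i+2}=\E[\hat A_i\hat B_i].
\end{equation}
Biased tokens can thus produce the two-party correlations of one class without failing any check.
The next lemma shows that they cannot do so for two classes.
It also shows that, outside one class, large biases are confined to one source.

\begin{lemma}
\label{lem:biases}
Assume $\delta\le1/10$, put $\eta=(10\delta)^{1/3}$, and take the tokens of Lemma~\ref{lem:tokens}.
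There are a class $x$ and a source, called \emph{exceptional}, such that:
\begin{enumerate}
\item $|w_i|\le\eta^4$ for both $i\ne x$;
\item every bias that belongs neither to class $x$ nor to the exceptional source has modulus at most $\eta$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:biases}.

\section{A network Bell inequality}
\label{sec:inequality}

\begin{definition}
For $x\in\Z_3$, let
\begin{equation}
X_x=\sum_{i\ne x}A_{i+1}C_{i+1},\qquad
Y_x=\sum_{i\ne x}A_iB_i,\qquad
\Gamma_{x}(p)=\E\min(X_x,Y_x).
\end{equation}
Cyclic permutations of the parties turn these three expressions into nine.
We denote the smallest of the nine by $\Gamma(p)$.
\end{definition}

When the parity checks are passed, $X_x=Y_x$, since $A_iB_i\cdot A_{i+1}C_{i+1}=A_{i+2}B_iC_{i+1}$.
The quantity $\Gamma_x$ is therefore a correlation between Alice and Charlie, reduced by a penalty for some of the parity failures.

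\begin{theorem}
\label{thm:bell}
Every classical distribution $p$ satisfies
\begin{equation}
\label{eq:bell}
\Gamma(p)\le210\,\delta(p)^{4/3}.
\end{equation}
\end{theorem}

The idea is the following.
Once the biases are accounted for, Alice and Charlie can only be correlated through the rare values of $\beta$ for which Alice often departs from the token model.
Bob does not see $\beta$, so on those values he is almost uncorrelated with Alice.
Hence $X_x$ averages to almost zero on the typical values of $\beta$, and $Y_x$ averages to almost zero on the rare ones.

\begin{proof}
Write $\delta=\delta(p)$.
Since $\Gamma\le2$, we may assume $\delta\le1/10$.
Take the tokens of Lemma~\ref{lem:tokens}, and the class $x$ and exceptional source of Lemma~\ref{lem:biases}.

Replacing $(A,B,C;\alpha,\beta,\gamma)$ by $(B,C,A;\beta,\gamma,\alpha)$ leaves $\delta$ and $\Gamma$ unchanged.
It replaces the tokens $(f_l,g_l,h_l)$ by $(g_{l-1},h_{l-1},f_{l-1})$, and so permutes the classes.
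We may therefore assume that the exceptional source is $\beta$.
Then
\begin{equation}
\label{eq:small}
|\bar g_{i+1}|\le\eta,\qquad|\bar h_{i+2}|\le\eta,\qquad|w_i|\le\eta^4
\qquad\text{for } i\ne x.
\end{equation}

Let $\rho=4\delta$ and $e(\beta)=\Pr(A\ne\hat A\mid\beta)$, so that $\E e\le\rho$.
Fix $\tau>0$, and let $\lambda(\beta)$ be the indicator of $e(\beta)>\tau$.
Markov's inequality gives $\E\lambda\le\rho/\tau$.
Since $\min(X_x,Y_x)\le(1-\lambda)X_x+\lambda Y_x$, we have
\begin{equation}
\label{eq:split}
\Gamma_x(p)\le\sum_{i\ne x}\Big(\E[(1-\lambda)A_{i+1}C_{i+1}]+\E[\lambda A_iB_i]\Big).
\end{equation}
We bound the two terms for a fixed $i\neq x$.

\emph{Typical values of $\beta$.}
By \eqref{eq:ideal}, $\hat A_{i+1}=f_{i+1}g_{i+1}$ and $\hat C_{i+1}=f_{i+2}h_{i+2}$.
Hence
\[
\E[A_{i+1}\mid\beta]=f_{i+1}\bar g_{i+1}+u,\qquad
\E[C_{i+1}\mid\beta]=f_{i+2}\bar h_{i+2}+u',
\]
where $|u|\le2e(\beta)$ and $\E|u'|\le2\rho$.
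Given $\beta$, the outcomes $A$ and $C$ are independent, so we can multiply these two conditional means.
Using $f_{i+1}f_{i+2}=f_i$, the bounds \eqref{eq:small}, and $(1-\lambda)|u|\le2\tau$, we find
\begin{equation}
\label{eq:typical}
\E[(1-\lambda)A_{i+1}C_{i+1}]
\le\bar g_{i+1}\bar h_{i+2}\,\E[(1-\lambda)f_i]+4\eta\rho+4\tau\rho .
\end{equation}

\emph{Rare values of $\beta$.}
Neither $B$ nor $\hat B$ depends on $\beta$, so
\[
\E\big[\lambda\,|B_i-\hat B_i|\big]=\E\lambda\cdot\E|B_i-\hat B_i|\le2\rho^2/\tau .
\]
Since $\hat B_i=g_{i+2}h_{i+2}$, and since $\lambda A_ig_{i+2}$ does not depend on $\alpha$, we have
$\E[\lambda A_i\hat B_i]=\bar h_{i+2}\,\E[\lambda A_ig_{i+2}]$.
Replacing $A_i$ by $\hat A_i=f_ig_i$ changes this by at most $2\eta\rho$.
With $g_ig_{i+2}=g_{i+1}$, we obtain
\begin{equation}
\label{eq:rare}
\E[\lambda A_iB_i]\le\bar g_{i+1}\bar h_{i+2}\,\E[\lambda f_i]+2\eta\rho+2\rho^2/\tau .
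\end{equation}

\emph{Conclusion.}
The first terms on the right of \eqref{eq:typical} and \eqref{eq:rare} add up to $w_i$.
The infimum of $4\tau\rho+2\rho^2/\tau$ over $\tau>0$ is $4\sqrt2\,\rho^{3/2}$.
Thus \eqref{eq:split} gives
\[
\Gamma(p)\le2\big(\eta^4+6\eta\rho+4\sqrt2\,\rho^{3/2}\big)
=2\big(10^{4/3}+24\cdot10^{1/3}+32\sqrt2\,\delta^{1/6}\big)\,\delta^{4/3}.
\]
For $\delta\le1/10$, the last bracket is less than $21.6+51.8+30.9<105$.
\end{proof}

\section{Local processing}
\label{sec:processing}

A source can send extra random data to its two parties and instruct them to process their outcomes with some probability.
This turns a classical distribution into a mixture of itself and the processed distribution, and the mixture is again classical.
We use four operations.

\begin{description}
\item[White noise.] Alice and Bob output fresh independent uniform values.
This maps $[t,T_+,T_-]$ to $[0,0,0]$.

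\item[Local noise.] Each party independently keeps its outcome with probability $u$, and otherwise outputs a uniform value.
This maps $[t,T_+,T_-]$ to $[u^2t,u^3T_+,u^3T_-]$.

\item[Reversal.] The source $\gamma$ sends a uniform $z\in V$.
Alice and Bob output $A'_i=z_{i+1}A_{i-1}$ and $B'_j=z_{j-1}B_{j+1}$.
Averaging over $z$ cancels every correlator involving $A'$ or $B'$, except those that contain $A'_iB'_{i+2}=A_{i-1}B_i$.
Hence $[t,T_+,T_-]$ is mapped to $[0,0,T_+]$.

\item[Override.] A source makes its two parties output the same fresh uniform value.
If the third party's outcome is uniform, the three correlators $A_iB_i$ (or their analogues for that pair of parties) become $1$, and all others vanish.
\end{description}

These operations give a classical region.
For $T_+=T_-$, its boundary is the line $p(A=B=C)=1/4$ reached in \cite{landscape}.

\begin{prop}
\label{prop:model}
If $0\le t<1/3$, $T_\pm\ge0$ and $3t+T_++T_-\le1$, then $[t,T_+,T_-]$ is classical.
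\end{prop}
\begin{proof}
Start from $\pB$.
The source $\gamma$ chooses between doing nothing, reversal and white noise, so as to produce $[0,T_+/(1-3t),T_-/(1-3t)]$.
Then $\gamma$, $\alpha$ and $\beta$ override in this order, with probabilities $t/(1-2t)$, $t/(1-t)$ and $t$.
In the final mixture, each override has weight $t$, and the distribution before the overrides has weight $1-3t$.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{The EJM family near the Bell basis}

We first evaluate $\Gamma$ on the distributions \eqref{eq:family}.
The variables $X_x$ and $Y_x$ take values in $\{-2,0,2\}$, and both equal $2$ exactly when $A=B=C$.
Therefore
\[
\Gamma_x=2\,p(A=B=C)-2\,p(X_x=-2)-2\,p(Y_x=-2)+2\,p(X_x=Y_x=-2).
\]
The last event consists of four outcomes.
On each of them, the three sums in \eqref{eq:family} equal $-3$, $3$ and $-1$.
We thus have
\begin{gather*}
p(A=B=C)=\frac{1+9t+3T_++3T_-}{16},\qquad
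p(X_x=-2)=p(Y_x=-2)=\frac{1-t}{4},\\
p(X_x=Y_x=-2)=\frac{1-3t+3T_+-T_-}{16}.
\end{gather*}
All nine expressions take the same value,
\begin{equation}
\label{eq:gamma}
\Gamma([t,T_+,T_-])=\frac{7t+3T_++T_--3}{4}.
\end{equation}

For $p_\theta$, with $t=(1-s^2)/4$, this gives
\begin{equation}
\label{eq:quantum}
\Gamma(p_\theta)=\frac t4+\frac{(1-s)^2(1+2s)}{8}\ge\frac t4 .
\end{equation}
The distribution $p_\theta$ exceeds $\pB$ in only two places.
On the event $A=B=C$, the total excess is $9t/16$.
The event that some check fails has probability $3(1-s^3)/8\le9t/4$.
Hence
\begin{equation}
\label{eq:distance}
\delta(p_\theta)\le\frac{45}{16}\,t .
\end{equation}
The left side of \eqref{eq:bell} is thus at least of order $t$, while the right side is at most of order $t^{4/3}$.

Let $v^*(\theta)$ be the supremum of the $v\in[0,1]$ for which $v\,p_\theta+(1-v)/64$ is classical.
By the white noise operation, all smaller visibilities are classical too.

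\begin{theorem}
\label{thm:ejm}
Let $t=\cos^2\theta/4$.
\begin{enumerate}
\item If $0<\cos\theta\le10^{-5}$, then $p_\theta$ is non-classical.
\item For all $\theta<\pi/2$ close enough to $\pi/2$, every distribution within total variation distance $t/20$ of $p_\theta$ is non-classical.
\item For all $\theta\in[0,\pi/2]$,
\[
\frac1{1+3t}\;\le\;v^*(\theta)\;\le\;1-\frac t3+1400\,t^{4/3}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
1. We have $210\,(45/16)^{4/3}<834$.
By \eqref{eq:quantum} and \eqref{eq:distance}, the inequality \eqref{eq:bell} is violated whenever $0<t^{1/3}<1/3336$.
This holds for $0<t\le2.5\cdot10^{-11}$.

2. Each of the nine expressions is the mean of a function with values in $[-2,2]$.
Such a distribution therefore has $\Gamma\ge t/4-4t/20=t/20$, while $\delta\le3t$.
This violates \eqref{eq:bell} for small $t$.

3. At visibility $v$, the parameters are $vt$ and $v(1\pm s^3)/2$.
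Proposition~\ref{prop:model} applies when $v(1+3t)\le1$, which gives the lower bound.

For the upper bound, let $\nu=t/3-1400\,t^{4/3}$.
We may assume $\nu>0$, since the claim is otherwise trivial.
At visibility $1-\nu$, we have $\delta\le45t/16+t/3\le3.2\,t$, so the right side of \eqref{eq:bell} is below $991\,t^{4/3}$.
By \eqref{eq:gamma} and \eqref{eq:quantum}, the left side is at least
\[
(1-\nu)\frac t4-\frac{3\nu}{4}\;\ge\;1050\,t^{4/3}-\frac{t^2}{12}\;>\;991\,t^{4/3}. \qedhere
\]
\end{proof}

\subsection{The EJM family near the original measurement}

Gitton and Renner \cite[Appendix C.2]{gr} prove, by an exact computer calculation, that $[v/3,2v/3,2v/3]$ is non-classical for all $v\in[383/512,1]$.
The value $v=3/4$ corresponds to $p_0$.
The following consequence is the only statement in this article that depends on their calculation.

\begin{prop}
If $0\le\sin\theta\le1/35$, then $p_\theta$ is non-classical.
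\end{prop}
\begin{proof}
Let $\kappa=(1+s^3)/(1+3s^3)$, and apply the reversal to $p_\theta$ with probability $1-\kappa$.
This gives $[\kappa t,\kappa T_+,\kappa T_+]$, where $T_+=(1+s^3)/2$.
Next, apply local noise with $u=2t/T_+=(1-s^2)/(1+s^3)$.
The result is $[v/3,2v/3,2v/3]$ with
\[
v=\frac34\cdot\frac{(1-s^2)^3}{(1+s^3)(1+3s^3)}\ge\frac34\,(1-3s^2-4s^3).
\]
For $s\le1/35$, we have $3s^2+4s^3<1/384$, so $v>383/512$.
If $p_\theta$ were classical, this distribution would be classical too.
\end{proof}

\subsection{Fully symmetric classical distributions}

A distribution is \emph{fully symmetric} if it is invariant under permutations of the parties and under joint permutations of the outcomes, as $p_0$ is.
B\"aumer et al.\ \cite{landscape} asked whether a fully symmetric classical distribution can have $p(A=B=C)>1/4$.
From neural-network searches, they also conjectured two Bell inequalities.
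The one with an $\ell_1$ penalty would bound this probability by approximately $0.289$.
The next proposition answers their question and shows that this constant is too small.

\begin{prop}
There is a fully symmetric classical distribution with $p(A=B=C)=11/36\approx0.306$.
\end{prop}
\begin{proof}
Each source sends a uniformly random two-element subset of $V$, a uniformly random favourite element of that subset, and a uniformly random rank in $[0,1]$.
If the two subsets that a party receives share exactly one element, the party outputs that element.
Otherwise, it outputs the favourite of the source with the higher rank.
The output distribution is fully symmetric by construction.

The three outcomes can agree only for the following triples of subsets, out of $216$.
\begin{itemize}
\item Three distinct subsets with a common element ($24$ triples). The outcomes always agree.
\item Two equal subsets, and a third that meets them in one element ($72$ triples). Two parties output that element, and the remaining party does so with probability $1/2$.
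\item Three equal subsets ($6$ triples). The outcomes agree when the two highest-ranked sources have the same favourite, which has probability $1/2$.
\item Two equal subsets and their complement ($18$ triples). The complement must have the lowest rank, and the other two favourites must coincide. This has probability $1/6$.
\end{itemize}
In total, $p(A=B=C)=(24+36+3+3)/216=11/36$.
\end{proof}

\section{Conclusion}

The non-classicality of the EJM family in the triangle network is not confined to a neighbourhood of the original measurement.
It appears as soon as the measurement leaves the Bell basis, and there it follows from a short argument about copying classical sources.
The argument also locates the difference between the two theories.
Up to token biases, a classical model near $\pB$ must carry its two-party correlations on rare values of the sources.
The quantum model obtains them from the small one-qubit terms in \eqref{eq:observables}.

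Three limitations remain.
First, our inequality is not violated by $p_0$, so the question in \cite{gr} of a pen-and-paper proof at $\theta=0$ is still open, and the bound $383/512$ is unchanged.
Second, we have not optimized our constants, and the interval in Theorem~\ref{thm:ejm} is far too narrow for an experiment.
Third, the angles between our two intervals are not covered.
By \eqref{eq:quantum}, $\Gamma(p_\theta)$ is positive for every $\theta<\pi/2$, so a natural next step is to determine the best possible right side in \eqref{eq:bell}.

\appendix

\section{Correlators of the EJM family}
\label{app:correlators}

Let $S$ be the swap of two qubits, and let $U=\exp(\mathrm{i}\varphi S)$ with $\varphi=\pi/4-\theta/2$.
Our ordering of the Pauli matrices gives
$[S,\sigma_{i+1}\otimes\sigma_{i+2}]=\mathrm{i}(\sigma_i\otimes\id-\id\otimes\sigma_i)$.
Hence \eqref{eq:observables} reads $O_i=-U(\sigma_{i+1}\otimes\sigma_{i+2})U^\dagger$.
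This shows that the $O_i$ are commuting involutions whose product is the identity.

Write $\sigma_\star=\id$, and let $\mu,\mu'$ range over $\{\star,0,1,2\}$.
The singlet satisfies $\langle\sigma_\mu\otimes\sigma_{\mu'}\rangle=G_{\mu\mu'}$, where $G=\mathrm{diag}(1,-1,-1,-1)$.
To an operator $\sum_{\mu,\mu'}K_{\mu\mu'}\,\sigma_\mu\otimes\sigma_{\mu'}$ of one party, we associate the matrix $KG$.
The expectation of a product of one operator per party is then the trace of the product of the three matrices, in the order Alice, Bob, Charlie.
In terms of matrix units $E_{\mu\mu'}$, the identity corresponds to $E_{\star\star}$, and $O_i$ corresponds to
\[
M_i=\frac{\cos\theta}{2}\,(E_{i\star}+E_{\star i})+r_+E_{i+1,i+2}+r_-E_{i+2,i+1}.
\]

The one-party correlators are $(M_i)_{\star\star}=0$.
The two-party correlators are $(M_iM_j)_{\star\star}$, which equals $t=\cos^2\theta/4=r_+r_-$ for $i=j$ and vanishes otherwise.

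View $\{\star,0,1,2\}$ as the Klein four-group with identity $\star$.
Then $M_i$ translates by $i$, so $\mathrm{tr}(M_iM_jM_k)$ vanishes unless $i,j,k$ are distinct.
In $\mathrm{tr}(M_0M_1M_2)$, the closed path $1\to2\to0\to1$ contributes $r_+^3$.
Each of the three paths through $\star$ contributes $t\,r_-$.
Thus
\[
T_+=r_+^3+3r_+r_-^2=\frac{(r_++r_-)^3+(r_+-r_-)^3}{2}=\frac{1+s^3}{2}.
\]
Transposition exchanges $r_+$ and $r_-$, so $T_-=(1-s^3)/2$.
This proves \eqref{eq:ptheta}.

\section{Proof of Lemma~\ref{lem:biases}}
\label{app:biases}

The distribution of $(\hat A,\hat B,\hat C)$ is within total variation distance $5\delta$ of $\pB$.
All one- and two-party correlators vanish under $\pB$, so those of the token model have modulus at most $10\delta=\eta^3$.
We use two consequences.

\begin{itemize}
\item[(a)] \emph{Any two biases in the same group have a product of modulus at most $\eta^3$.}
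These products are $\E\hat A_l$, $\E\hat B_{l+1}$ and $\E\hat C_{l+2}$.

\item[(b)] \emph{Any product $\bar f_i\bar g_j\bar h_k$ has modulus at most $\eta^3$.}
If $i,j,k$ are distinct, this product is $\E[\hat A_i\hat B_{k+1}]$.
Otherwise, the claim follows from (a).
\end{itemize}

Call a bias \emph{large} if its modulus exceeds $\eta$.
Since $\eta\le1$, property (a) allows at most one large bias in each group.
By (b), at most two sources have a large bias.

\emph{Case 1: $|w_x|>\eta^4$ for some $x$.}
For $i\ne x$, pair the factors of $w_x$ and $w_i$ group by group.
Property (a) gives $|w_xw_i|\le\eta^9$, and hence $|w_i|\le\eta^5\le\eta^4$.
At least two factors of $w_x$ exceed $\eta^2$ in modulus.
By (a), the other biases in those two groups are not large.
So at most one large bias lies outside class $x$, and we choose its source as exceptional.

\emph{Case 2: $|w_i|\le\eta^4$ for all $i$.}
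The first claim holds for any $x$.
There are at most three large biases, and they belong to at most two sources.
So all but at most one of them belong to a single source.
We choose that source as exceptional, and let $x$ be the class of the remaining large bias.

In both cases, if there is no such bias, the corresponding choice is arbitrary. \qed

\end{document}
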